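\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\mathcal E}
\newcommand{\LL}{\mathcal L}

\title[Edge dislocations with sources and annihilation]{Many-particle limit of gliding edge dislocations\\ with sources and annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study edge dislocations of both signs that glide on $M$ equispaced slip planes in two dimensions. They interact through the unregularised elastic stress, are created in pairs at a random, stress-dependent rate, and annihilate. The initial positions are random, and no wall structure is imposed.

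We identify the limit $M\to\infty$ when each plane carries a number of dislocations of order one. The slip on each plane becomes a polynuclear growth process, driven by the stress that its own expectation generates. Convergence holds at the almost optimal rate $M^{-1/2+\delta}$, for as long as the limit is regular and its stress exceeds three times the passing stress of neighbouring planes.

Two consequences follow. Under constant load the limiting strain has the form of Andrade's creep law, $kt+\beta t^{1/3}+o(t^{1/3})$, with $\beta>0$ exactly when the initial dislocation density exceeds the steady one. Moreover, no autonomous evolution equation for the dislocation densities describes the limit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dislocation plasticity}
Metals deform plastically because line defects, called \emph{dislocations}, glide through the crystal. A standard model of this process is two-dimensional discrete dislocation dynamics~\cite{VN}. Straight edge dislocations of two signs move along parallel slip planes under their mutual stress, sources emit new pairs, and opposite dislocations annihilate. The basic theoretical question is which continuum model describes this system when the dislocations are many. The usual answer is a system of transport equations for densities, closed by an assumption on correlations~\cite{GB,GCZ}.

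Geers, Peerlings, Peletier and Scardia~\cite{GPPS} tested such closures on equilibria of dislocations of one sign arranged in periodic walls, an arrangement that makes the problem one-dimensional. They found five different limits and argued that a density carries too little information. They left open the two-dimensional problem without walls, and named two signs, creation, annihilation and evolution in time as further directions.

This paper treats all of these features together, above an explicit stress threshold. The limit exists and can be described completely, but it is not a closed equation for densities.

\subsection{The model of this paper}
Let $\T=\R/\Z$ and $z=(x,y)\in\T^2$. The slip planes are the lines $\T\times\{y\}$ with $y\in Y_M:=(M^{-1}\Z)/\Z$. The shear stress of a positive edge dislocation in the plane is
\begin{equation}\label{K0}
K_0(z)=\frac{x(x^2-y^2)}{|z|^4},\qquad |K_0(z)|\le\min\Big\{\frac1{|z|},\frac1{4|y|}\Big\}.
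\end{equation}
Its periodic version $K$ has mean zero and Fourier coefficients $-2ik_1k_2^2/|k|^4$. It is odd and smooth off the origin, and $K-K_0$ is smooth near the origin. For dislocations at $z_j=(x_j,y_j)$ with signs $b_j=\pm1$ we set
\[
\mu_M^\pm=\frac1M\sum_{b_j=\pm1}\delta_{z_j},\qquad \kappa_M=\mu_M^+-\mu_M^-,\qquad \tau_M=\sigma+K*\kappa_M .
\]
The data are an applied stress $\sigma(t,z)$, Lipschitz in $t$ and bounded in $C^{3/2}(\T^2)$; densities $0\le\rho_0^\pm\in C^{1/2}(\T^2)$; a bounded Lipschitz function $f\ge0$; and lengths $\ell=\ell_M$ with $1/M\ll\ell\le M^{-1/2}$. The rules are as follows.

\smallskip
\emph{Initial state.} The positive and the negative dislocations on the planes $y\in Y_M$ form independent Poisson processes with intensities $\rho_0^\pm(x,y)\,dx$.

\emph{Glide.} Each $y_i$ is constant, and
\begin{equation}\label{ode}
\dot x_i=b_i\Big(\sigma(t,z_i)+\frac1M\sum_{j\ne i}b_jK(z_i-z_j)\Big).
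\end{equation}

\emph{Nucleation.} On each plane, at rate $f(\tau_M(t^-,x,y))\,dx\,dt$, a negative dislocation is created at $x-\ell$ and a positive one at $x+\ell$.

\emph{Annihilation.} Two opposite dislocations on the same plane are removed as soon as their distance is at most $4/M$. The closest pair is removed first, and ties are broken by any fixed rule.

\smallskip
The only unbounded forces are between equal dislocations on one plane. These repel and never collide, so the process is defined for all times.

The \emph{slip} $u_y(t,\cdot)$ on the plane $y$ is an integer-valued step function on $\R$, the covering line of $\T$, with a jump $-b_j$ at each dislocation of that plane. It starts from $u_{0,y}$, normalised by $u_{0,y}(0)=0$. Its steps move with the dislocations, and a nucleation or annihilation changes it only between the two dislocations involved. The plastic strain is the measure
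\[
\gamma_M(t)=\frac1M\sum_{y\in Y_M}(u_y(t,x)-u_{0,y}(x))\,dx\otimes\delta_y .
\]

Our unit of stress is $Gb/(2\pi(1-\nu)h)$, where $G$ is the shear modulus, $b$ the length of the Burgers vector, $\nu$ the Poisson ratio and $h$ the spacing of the planes. By \eqref{K0}, the \emph{passing stress}, needed to drive two opposite dislocations on neighbouring planes past each other, tends to $1/4$. Rescaling space and time reduces a torus of any integer side $L$ to the case $L=1$.

\subsection{Main results}
Let $\tau(t,z)>0$ be continuous, and Lipschitz in $z$, and fix $y\in\T$. The \emph{characteristics} of sign $\pm$ are the solutions of $\dot x=\pm\tau(t,x,y)$. Start from Poisson steps as above. Create pairs of coincident steps at the points of a Poisson process $\Pi$ of intensity $f(\tau(t,x,y))\,dx\,dt$. Move the steps along characteristics, and remove opposite steps when they meet. The resulting slip $U_y$ is the \emph{polynuclear growth} process~\cite{PS02} in the field $\tau$.

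Let $\Delta$ be the past cone of $(t,x)$, bounded by the two characteristics through that point, and let $[\alpha,\beta]$ be its base at time zero. Away from the characteristics issuing from the initial steps and from $\Pi$, one has the usual recursion
\begin{equation}\label{HL}
U_y(t,x)=\max\Big\{\max_{[\alpha,\beta]}u_{0,y},\ \max_{P\in\Pi\cap\Delta}\big(U_y(P^-)+1\big)\Big\},
\end{equation}
where $P^-$ refers to the value just before the nucleation at $P$. Let $\rho^\pm(t,\cdot,y)$ be the intensities of the positive and negative steps of $U_y(t,\cdot)$, and let $\gamma=\E(U_y-u_{0,y})$. Counting steps gives
\begin{equation}\label{Orowan}
\rho^+-\rho^-=\rho_0^+-\rho_0^--\partial_x\gamma,\qquad \partial_t\gamma=\tau(\rho^++\rho^-).
\end{equation}
The densities depend on the history of $\tau$. The limit model is the self-consistency condition
\begin{equation}\label{limit}
\tau=\sigma+K*(\rho^+-\rho^-).
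\end{equation}
A \emph{regular solution} on $[0,T]$ is a continuous $\tau>0$ satisfying \eqref{limit}, with $\tau(t)$ bounded in $C^{3/2}(\T^2)$ and $\rho^\pm(t)$ bounded in $C^{1/2}(\T^2)$. We write w.h.p.\ for `with probability tending to one as $M\to\infty$'.

\begin{thm}[Many-particle limit]\label{main}
Let $\tau$ be a regular solution on $[0,T]$ with $\min\tau>3/4$. The discrete system can be coupled with independent growth processes $U_y$, $y\in Y_M$, so that the following hold w.h.p., for each $\delta>0$, $t\in[0,T]$ and Lipschitz function $\varphi$.
\begin{enumerate}
\item[(i)] Throughout its lifetime in $[0,T]$, every dislocation stays within $M^{-1/2+\delta}$ of the characteristic issuing from its initial position or nucleation point.
\item[(ii)] On all but $M^{1/2+\delta}$ planes, the dislocations present at time $t$ are exactly those whose characteristics carry a step of $U_y(t,\cdot)$.
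\item[(iii)] The densities and the plastic strain converge:
\[
\Big|\int\varphi\,d\mu_M^\pm(t)-\int\varphi\,\rho^\pm(t)\Big|+\Big|\int\varphi\,d\gamma_M(t)-\int\varphi\,\gamma(t)\Big|\le M^{-1/2+\delta}.
\]
\end{enumerate}
\end{thm}

The exponent $1/2$ in (iii) cannot be improved, because of the fluctuations of the initial data.

\begin{thm}[Existence and uniqueness]\label{exist}
If $\tau_0:=\sigma(0)+K*(\rho_0^+-\rho_0^-)$ is positive, then there is a regular solution on some interval $[0,T]$, $T>0$. On any interval $[0,T]$ there is at most one regular solution with $\min\tau>3/4$. If $\sigma>0$ and $\rho_0^\pm$ do not depend on $z$, then $\tau=\sigma$ is a regular solution for all times.
\end{thm}

Now consider a creep test: $\sigma>3/4$ and $\rho_0^\pm=\rho_0\ge0$ are constants, and $f(\sigma)>0$. On a torus of side $L>2\sigma t$ the past cones do not wrap around. By Theorem~\ref{main}, the mean plastic strain and the density of each sign at time $t$ then converge in probability to numbers $\Gamma(t)$ and $\varrho(t;\rho_0)$ that do not depend on $L$. Put $\rho_*=\sqrt{f(\sigma)/2\sigma}$.

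\begin{thm}[Andrade's law]\label{andrade}
As $t\to\infty$,
\[
\Gamma(t)=2\sigma\rho_*\,t+A\Big(\frac{\rho_0}{\rho_*}\Big)(\sigma\rho_*t)^{1/3}+o(t^{1/3}),\qquad
A(\theta)=\E\max_{x\in\R}\big\{\mathcal A(x)-x^2+\sqrt{2\theta}\,W(x)\big\},
\]
where $\mathcal A$ is the Airy$_2$ process and $W$ is an independent two-sided standard Brownian motion. The function $A$ is strictly increasing on $[0,\infty)$, and $A(1)=0$.
\end{thm}

\begin{cor}[Densities do not determine the evolution]\label{noclosure}
For every $\rho_0\ne\rho_*$ there are $t,t'>0$ such that
$\varrho(t+t';\rho_0)\ne\varrho\big(t';\varrho(t;\rho_0)\big)$.
\end{cor}

Thus two crystals under the same load can have the same limiting densities at one moment and different densities later. This establishes the thesis of~\cite{GPPS} for the two-dimensional dynamics, with independent random initial positions.

\subsection{Comparison with models in the engineering literature}
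Suppose that $f=0$ and that the stress field is given. Then $\gamma=\E\max_{[\alpha,\beta]}u_{0,y}-\E u_{0,y}(x)$. Multiply the initial densities by $n$ and divide $\gamma$ by $n$. As $n\to0$ one obtains $\int_\alpha^x\rho_0^++\int_x^\beta\rho_0^-$, the slip predicted by the Groma--Balogh equations $\partial_t\rho^\pm\pm\partial_x(\tau\rho^\pm)=0$ of~\cite{GB}. As $n\to\infty$ one obtains the Hopf--Lax formula for $\partial_tv=\tau|\partial_xv|$, where $v$ is the mean slip. In that model, opposite densities cancel instantly. The two classical descriptions are therefore the extreme cases of \eqref{HL}. By Corollary~\ref{noclosure}, adding a reaction term such as $f(\tau)-2\tau\rho^+\rho^-$ to the Groma--Balogh equations does not describe the range between them.

Andrade~\cite{And} fitted creep curves by a linear term together with a term in $t^{1/3}$. The exponent has been seen in dislocation simulations near a jamming transition~\cite{MVZZ}. In Theorem~\ref{andrade} it is the Kardar--Parisi--Zhang exponent. We know of no earlier rigorous derivation of such a law from dislocation dynamics. Our $t^{1/3}$ term is a long-time correction to steady creep at high stress, and we make no claim about the jammed regime.

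\subsection{Related mathematical work}
In one dimension, many-particle limits are known for moving walls~\cite{vMM} and for annihilating dislocations on a single plane~\cite{FIM,vMPP}. In two dimensions, Mora, Peletier and Scardia~\cite{MPS} treated quasistatic evolutions of dislocations of one sign. For two signs, Garroni, van Meurs, Peletier and Scardia~\cite{GvMPS} derived the Groma--Balogh equations when the interaction is regularised on a scale that shrinks logarithmically slowly. They also showed that dipoles can destroy convergence. The influence of collision rules is explored numerically in~\cite{HJvM}.

For identical particles, Nguyen and Serfaty~\cite{NS} recently proved mean-field limits for a broad class of forces of Coulomb size in the plane, up to the lifespan of the limit. Their system has no creation or annihilation, and its limit is a transport equation. To our knowledge, Theorem~\ref{main} is the first identification of the limit for unregularised edge dislocations in two dimensions with both signs, sources and annihilation.

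We borrow several ideas. Control of the largest displacement goes back to Hauray~\cite{Hau}. Giving up some resolution on each of a sequence of time intervals of fixed length is a device of~\cite{NS}. Symmetrising odd forces is classical in vortex dynamics~\cite{Sch}. For $f=0$ and constant speed, the growth process is the ballistic annihilation of~\cite{EF}. The random variables in the definition of $A$ appear in~\cite{CFS} as limit laws for the exclusion process. The facts on last passage percolation that we quote are stated in Section~\ref{sec:creep}.

\subsection{Comments}
\emph{The stress threshold.} Below the passing stress $1/4$, opposite dislocations on neighbouring planes trap each other, so we expect the limit to be different. We do not treat that regime, and we do not expect the constant $3/4$ to be optimal. The factor three arises because w.h.p.\ no four dislocations of one sign travel close together. For $h=100b$ and $\nu=1/3$ the threshold is about $2\cdot10^{-3}G$.

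\emph{The sources.} Our sources are Poissonian, whereas those of~\cite{VN} are fixed sites with a threshold. We also include no obstacles.

\emph{The difficulty.} Close encounters produce forces of order one, and we have no lower bound on the distance between equal dislocations. Lemma~\ref{barrier} replaces such a bound: a single dislocation cannot outrun the smoothed stress near it. Small displacements can also change which dislocations annihilate. Lemma~\ref{slip} controls this by showing that the discrete slip obeys \eqref{HL} outside thin tubes. Finally, a direct estimate of the stress loses a factor $\log M$, which would restrict the result to short times. A localised $L^p$ norm reduces this loss to $\delta\log M$.

\subsection{Organisation of this paper}
Section~\ref{sec:prelim} sets up the coupling and proves two preliminary lemmas. Section~\ref{sec:proof} proves Theorem~\ref{main}. Section~\ref{sec:limit} proves Theorems~\ref{exist} and~\ref{andrade} and Corollary~\ref{noclosure}.

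\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
In Sections~\ref{sec:prelim} and~\ref{sec:proof} we fix a solution $\tau$ as in Theorem~\ref{main}, and $M$ is large. Constants $C,c>0$ depend only on the data, $\tau$ and $T$. In particular they do not depend on the exponent $\delta\in(0,1/20]$ in the scales
\[
\Lambda=M^\delta,\qquad a=M^{-1/2}\Lambda^{-1},\qquad \eps=M^{-1/2}\Lambda,\qquad r=M^{-1/2}\Lambda^2 .
\]
Note that $Ma=1/\eps$, $Mar=\Lambda$ and $r\le M^{-2/5}$. The characteristic flows between any two times are bi-Lipschitz on $\T^2$, with a constant $C_0\ge1$.

Fix a smooth radial cut-off $0\le\chi\le1$ that equals one on the unit disc and vanishes outside the disc of radius two. Split $K$ into a near part $K^\lambda=\chi(\cdot/\lambda)K$ and a far part $K_\lambda=K-K^\lambda$. The error in the smoothed stress is
\[
F=\sigma+K_a*\kappa_M-\tau .
\]

\subsection{The coupling}
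On each plane take a Poisson process of unit intensity on $(0,T)\times\T\times(0,\sup f)$. A point $(t,x,\xi)$ is accepted by the discrete system if $\xi<f(\tau_M(t^-,x,y))$, and by $U_y$ if $\xi<f(\tau(t,x,y))$. Both systems have the same initial steps. Let $\bar\kappa_M$ be the analogue of $\kappa_M$ for the steps of the $U_y$.

A \emph{candidate} is an initial dislocation, or one of the two dislocations that a Poisson point would create if accepted. A candidate $j$ has a birth time $t_j$ and a \emph{line} $\bar z_j(t)=(\bar x_j(t),y_j)$, $0\le t\le T$. This is the characteristic of sign $b_j$ through its initial position or Poisson point. We call $j$ \emph{alive} while it is present in the discrete system. Set $e_j(t)=0$ for $t<t_j$, and otherwise
\[
e_j(t)=3\ell+\sup\{|x_j(s)-\bar x_j(s)|:\ s\le t,\ j\text{ alive at time }s\},\qquad\sup\emptyset=0 .
\]
For $t\ge t_j$, the \emph{tube} of $j$ is the interval $|x-\bar x_j(t)|\le C_0e_j(t)$ on its plane.

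A Poisson point is \emph{irregular} if it falls in the tube of an earlier candidate, or if exactly one of the two systems accepts it. Let $m_y(t)$ be the number of irregular points on the plane $y$ up to time $t$, plus the number of initial dislocations on that plane that have an opposite one within distance $\ell$. Finally, put
\[
D_y(t)=\int_\T|f(\tau_M(t,x,y))-f(\tau(t,x,y))|\,dx,\qquad
\Err(t)=\max\Big\{\max_je_j(t),\ \max_{y\in Y_M}\int_0^tD_y\Big\}.
\]
Theorem~\ref{main} will follow by iterating the next statement.

\begin{prop}\label{step}
There is $T_1>0$, independent of $\delta$, with the following property. If $0\le t_0\le T$ and $\Err(t_0)\le\eps$ w.h.p., then $\Err(\min\{t_0+T_1,T\})\le r$ w.h.p.
\end{prop}

Let $t_*$ be the infimum of the times at which $\Err>r$ or $\sup|F|>r$.

\subsection{Counting estimates}

\begin{lem}\label{prob}
W.h.p., the following hold at all times $t\in[0,T]$.
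\begin{enumerate}
\item[(P1)] Every box of width $w$ and height $H\ge1/M$ contains at most $C(MwH+\log M)$ of the points $\bar z_j(t)$.
\item[(P2)] No box of width $r\log M$ and height $M^{-1}\log^2M$ contains four such points of one sign.
\item[(P3)] $\sup|\sigma+K_a*\bar\kappa_M-\tau|\le C\eps\log M$.
\item[(P4)] For every $y\in\T$, with sums over $y'\in Y_M$,
\[
\sum_{|y'-y|\le a}m_{y'}(t)\le C\log^2M+C\int_0^t\sum_{|y'-y|\le a}\Big(D_{y'}+\sum_{j:\,y_j=y'}e_j\Big)\,ds .
\]
\end{enumerate}
\end{lem}

\begin{proof}
At a fixed time, the lines of one sign form independent Poisson processes of bounded intensity on the planes. For large $C$, a fixed box therefore violates (P1) with probability at most $M^{-100}$. Lines have bounded speed, so a union bound over a grid of times and boxes gives (P1).

Four lines that violate (P2) lie at time zero in a box of the same height and of width $Cr\log M$. The expected number of such quadruples is at most $CM(r\log^3M)^3\to0$.

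For (P3), fix $(t,z)$ and write $K_a*\bar\kappa_M(z)=\sum_{y'}X_{y'}$ as a sum of independent contributions of the planes. We have $|X_{y'}|\le S^++S^-$, where $S^\pm$ is the sum, over the lines of sign $\pm$ on that plane, of
\[
\psi_{y'}(x')=\frac{C}{M(a+|z-(x',y')|)}\le C\eps .
\]
The exponential formula for Poisson sums gives $\E[X_{y'}^2e^{|X_{y'}|/\eps}]\le C\int\psi_{y'}^2\,dx'$. The sum of these integrals over $y'$ is at most $CM^{-1}\log M$. Hence
\[
\E\exp\Big(\pm\frac1\eps\sum_{y'}(X_{y'}-\E X_{y'})\Big)\le\exp\Big(\frac{C\log M}{M\eps^2}\Big)\le2,
\]
and the sum is within $C\eps\log M$ of its mean with probability at least $1-M^{-100}$. The steps of $U_y$ appear and disappear in coincident pairs. So the sum and its mean are Lipschitz in $(t,z)$, with constant $CM^2$ on the event (P1), and a grid makes the bound uniform. The mean is a Riemann sum in $y'$ for $K_a*(\rho^+-\rho^-)$, with error $CM^{-1/2}$ because $\rho^\pm\in C^{1/2}$. Replacing $K_a$ by $K$ costs $Ca$.

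For (P4), fix one of the $O(M)$ distinct sets of planes that occur. The irregular points on these planes form a counting process $N$. Irregularity is a predictable condition, and the compensator $\widetilde N$ is bounded by $C$ times the integral in (P4). Since $\exp(N-(e-1)\widetilde N)$ is a supermartingale, $N\le2\widetilde N+10\log M$ at all times, except with probability $M^{-10}$.

It remains to bound $m_{y'}(0)$. Each plane independently has an initial opposite pair within distance $\ell$ with probability at most $C\ell$, and $Ma\ell\le1$. So w.h.p.\ each set contains at most $C\log M$ such planes. By (P1), each of them carries at most $C\log M$ dislocations.
\end{proof}

From now on we work on the event (P1)--(P4).

\subsection{A dislocation cannot outrun its neighbourhood}
Let $1/M\le\lambda\le a$ and $H=20\lambda\log M$. For a living dislocation $j$, let $n_j$ be the number of living dislocations of its sign within distance $2\lambda$. Write its velocity as
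\begin{equation}\label{g}
\dot x_j=g_j+\frac1M\sum_{l\ne j,\ b_l=b_j}K^\lambda(z_j-z_l).
\end{equation}
Fix a dislocation $i$. Let $J_i$ be the set of candidates $j$ of sign $b_i$ such that $|y_j-y_i|\le H$, and $|\bar x_j-\bar x_i|\le3r$ at some time. Then $|\bar x_j-\bar x_i|\le Cr$ at all times. Put $\eta=6\lambda\,\#J_i$. Write $j\sim i$ if $j$ is alive, $b_j=b_i$, $|y_j-y_i|\le H$ and $|x_j-x_i|\le\eta+H$.

\begin{lem}\label{barrier}
Assume $\eta+H\le r$. For $s<t<t_*$ in the lifetime of $i$,
\[
\int_s^t\min_{j\sim i}\Big(g_j-\frac{Cn_j}{M\lambda}\Big)-\eta\ \le\ x_i(t)-x_i(s)\ \le\ \int_s^t\max_{j\sim i}\Big(g_j+\frac{Cn_j}{M\lambda}\Big)+\eta .
\]
\end{lem}

\begin{proof}
We prove the upper bound; the lower one follows by reflection. Let $v$ be the integrand, $V$ a primitive of $v$, and $k=x_i-V$. If the bound fails, we can shrink the interval so that $k(s)\le k\le k(t)=k(s)+\eta$ on $[s,t]$. Define a barrier
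\[
X(t')=V(t')+\max_{[s,t']}k .
\]
Then $0\le X-x_i\le\eta$, $\dot X\ge v$, and $\int_s^t(\dot X-v)=\eta$. Moreover $\dot X=v$ almost everywhere on the set where $X\ne x_i$.

We count the dislocations ahead of the barrier. For $w\in\R^2$ let $\Psi(w)=(e^{-|w|/\lambda}-M^{-20})_+$. It vanishes for $|w|\ge H$ and satisfies
\begin{equation}\label{Psi}
|\Psi(w)-\Psi(w')|\le\frac{|w-w'|}{\lambda}\big(\Psi(w)+\Psi(w')+M^{-20}\big).
\end{equation}
Using lifts close to $z_i$, set
\[
\Psi_j=\Psi(x_j-X,y_j-y_i),\qquad
\Phi=\sum_{j\in J_i\text{ alive}}\frac1\lambda\int_{-\infty}^{x_j-X}\Psi(x',y_j-y_i)\,dx' .
\]
Each term of $\Phi$ lies in $[0,2]$. For living $j$ of sign $b_i$, $\Psi_j\ne0$ implies $j\sim i$, and this implies $j\in J_i$.

The kernel $K^\lambda$ is odd and $|w||K^\lambda(w)|\le C$. There are at most $CM$ candidates. So \eqref{g} and \eqref{Psi} give, with sums over living dislocations of sign $b_i$,
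\begin{align*}
\sum_j\Psi_j\dot x_j&=\sum_j\Psi_jg_j+\frac1{2M}\sum_{j\ne l}(\Psi_j-\Psi_l)K^\lambda(z_j-z_l)\\
&\le\sum_j\Psi_j\Big(g_j+\frac{Cn_j}{M\lambda}\Big)+M^{-17}\le v\sum_j\Psi_j+M^{-17}.
\end{align*}
When $X=x_i$ we have $\Psi_i\ge1/2$. Hence, between births and deaths,
\[
\lambda\dot\Phi=\sum_j\Psi_j(\dot x_j-\dot X)\le-\tfrac12(\dot X-v)+M^{-17}.
\]
The initial value of $\Phi$ and its upward jumps add up to at most $2\#J_i$, and $\Phi\ge0$. Integration gives $\eta/2\le2\lambda\#J_i+TM^{-17}$, which contradicts the definition of $\eta$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

In Sections~\ref{sec:trap}--\ref{sec:close} all times are smaller than $t_*$. Thus every dislocation is within $r$ of its line, and $|F|\le r$.

\subsection{Absence of trapping}\label{sec:trap}
For a living dislocation $j$ define $O_j=M^{-1}\sum_{b_l=-b_j}|K^a(z_j-z_l)|$, and put $O_j=0$ when $j$ is not alive.

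\begin{lem}\label{trap}
For $s<t$ in the lifetime of any dislocation $i$,
\begin{equation}\label{speed}
b_i\big(x_i(t)-x_i(s)\big)\ge c(t-s)-C/M .
\end{equation}
Moreover $\int_0^tO_j\le Ca\log M$ for every $j$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{barrier} with $\lambda=N_0/M$, where $N_0$ is a large constant. By (P2), $\#J_i\le3$ and $n_j\le3$, so $\eta\le18N_0/M$. From \eqref{ode},
\begin{equation}\label{gj}
g_j=b_j(\tau+F)(z_j)+\frac1M\sum_{l\ne j,\ b_l=b_j}(K^a-K^\lambda)(z_j-z_l)-\frac1M\sum_{b_l=-b_j}K^a(z_j-z_l).
\end{equation}
Only dislocations within $2a$ of $z_j$ contribute to the sums.

By (P2), at most three of each sign are within $\frac12\log^2M$ planes of $z_j$. Those of sign $b_j$ contribute at most $C/N_0$. Each opposite one contributes at most $1/4+o(1)$. On another plane this follows from \eqref{K0}, and on the same plane from the annihilation rule.

By (P1), the dislocations that are between $n$ and $2n$ planes away contribute at most $C(rn+\log M)/n$. The sum over dyadic $n$ from $\frac12\log^2M$ to $2Ma$ is at most $C(r\log M+1/\log M)$. Consequently
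\[
b_jg_j-\frac{Cn_j}{M\lambda}\ge\min\tau-\frac34-\frac C{N_0}-o(1)\ge c
\]
for $N_0$ large. This proves \eqref{speed}.

Now let $j$ and $l$ have opposite signs. The lifted difference $x_j-x_l$ stays in an interval of bounded length. By \eqref{speed}, it spends a time at most $C(w+1/M)$ within distance $w$ of the integers. Since $|z_j-z_l|\ge1/M$, we get $\int|z_j-z_l|^{-1}dt\le C\log M$ over their common lifetime. By (P1), at most $CMa$ candidates have $|y_l-y_j|\le2a$. Summing over them gives the bound on $O_j$.
\end{proof}

\subsection{The slip on one plane}

\begin{lem}\label{slip}
Let $\mathcal T_y(t)$ be the union of the tubes on the plane $y$ at time $t$. For almost every $x$,
\[
|u_y-U_y|(t,x)\le22\,m_y(t)+12\cdot\mathbf 1_{\mathcal T_y(t)}(x).
\]
\end{lem}

\begin{proof}
We drop the index $y$ and work on the covering line. By (P2), a component of $\mathcal T(t)$ consists of at most six tubes. Every step of $u$ or $U$ lies in its own tube. Hence $u-U$ varies by at most $12$ across a component, and it suffices to consider points outside the tubes.

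\emph{Step 1: Annihilation of peaks.} An annihilation fills a valley of $u$ if the positive dislocation is on the left, and removes a peak otherwise. Let $q(t)$ count the peak removals on the periodic plane up to time $t$.

Consider a negative dislocation to the left of a positive one. By \eqref{speed} their distance can decrease by at most $C/M\ll\ell$. So they can annihilate only if their distance was less than $\ell$ when the younger one was born. Then either both are initial dislocations counted in $m(0)$, or the younger one comes from a Poisson point within $2\ell$ of a living dislocation. Such a point is irregular. Therefore $q\le2m$.

\emph{Step 2: The recursion for $u$.} Let $x\notin\mathcal T(t)$, and let $X^\pm$ be the characteristics through $(t,x)$. The section of the past cone $\Delta$ at time $s$ is $\Delta_s=[X^+(s),X^-(s)]$. By the definition of the tubes, up to time $t$ no positive dislocation comes within $3\ell$ of $X^+$, and no negative one comes within $3\ell$ of $X^-$.

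Let $\hat u(s)$ be the maximum of $u(s,\cdot)$ on $\Delta_s$, so that $\hat u(t)=u(t,x)$. We list the ways in which it could change.
\begin{itemize}
\item Only upward steps cross the left end of $\Delta_s$, and only downward steps cross the right end. In whichever direction they cross, $\hat u$ is unchanged.
\item A pair that is being created or annihilated has width at most $2\ell$. It therefore lies entirely inside or entirely outside $\Delta_s$.
\item Filling a valley leaves $\hat u$ unchanged. Removing a peak lowers it by at most one.
\item A nucleation at $P=(t_P,x_P)\in\Delta$ replaces $\hat u$ by $\max\{\hat u,u^*(P)+1\}$. Here $u^*(P)$ is the maximum of $u(t_P^-,\cdot)$ on $[x_P-\ell,x_P+\ell]$.
\end{itemize}
It follows that $\hat u+q$ is non-decreasing, and that
\begin{equation}\label{HLu}
u(t,x)\le\max\Big\{\max_{\Delta_0}u_0,\ \max_P\big(u^*(P)+1\big)\Big\},
\end{equation}
where $P$ runs over the points of $\Delta$ accepted by the discrete system. If $P$ is regular, then $u^*(P)=u(P^-)$. In any case $u^*(P)\le u(P^-)+6$, by (P2).

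\emph{Step 3: Induction.} We claim that outside the tubes
\begin{equation}\label{ind}
-20m(t)-q(t)\le u(t,x)-U(t,x)\le20m(t).
\end{equation}
We use induction on the number of Poisson points up to time $t$. Thus we may assume \eqref{ind} at $P^-$ for every regular $P\in\Delta$, and \eqref{ind} with an additional error $12$ for every irregular one. Recall from \eqref{HL} that $U(t,x)\ge\max_{\Delta_0}u_0$, and that $U(t,x)\ge U(P^-)$ for $P\in\Delta$.

For the upper bound, consider a point $P$ in \eqref{HLu}. If it is regular, it is accepted by $U$ as well, and
\[
u^*(P)+1\le U(P^-)+1+20m(t_P^-)\le U(t,x)+20m(t).
\]
If it is irregular, then $m(t)\ge m(t_P^-)+1$, and
\[
u^*(P)+1\le U(P^-)+20m(t_P^-)+19\le U(t,x)+20m(t).
\]

For the lower bound, suppose first that the maximum in \eqref{HL} is attained by the initial data. Then the claim follows from the monotonicity of $\hat u+q$. Otherwise $U(t,x)=U(P^-)+1$ for some $P\in\Delta$. If $P$ is regular, then
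\[
u(t,x)+q(t)\ge u(P^-)+1+q(t_P^-)\ge U(t,x)-20m(t_P^-).
\]
If $P$ is irregular, the same argument loses at most $13$, which is covered by the increase of $20m$. This proves \eqref{ind}, and Step~1 completes the proof.
\end{proof}

\subsection{Closing the estimates}\label{sec:close}

\begin{proof}[Proof of Proposition~\ref{step}]
Assume $\Err(t_0)\le\eps$, and let $p=4/\delta$. Constants that depend on $p$ are written $C_p$. For a function $\phi$ on $\T^2$ define
\[
\phi^\sharp(z)=\sup_{|z'-z|\le Cr}|\phi(z')|,\qquad [\phi]=\Big\|\sup_{|z'-\,\cdot\,|\le r}|\phi(z')|\Big\|_{L^p(\T^2)} .
\]
The radius in $\phi^\sharp$ will be enlarged a bounded number of times. A disc of radius $Cr$ is covered by boundedly many discs of radius $r$, and $r^{-2}\le M$. Hence
\begin{equation}\label{norms}
\|\phi^\sharp\|_p\le C[\phi],\qquad\sup|\phi|\le CM^{1/p}[\phi]=C\Lambda^{1/4}[\phi].
\end{equation}
We measure displacements and irregular events by
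\[
e(t,z)=\max\{e_j(t):\bar z_j(t)=z\},\qquad B(t,z)=\frac1{Ma}\sum_{|y'-y|\le a}m_{y'}(t),
\]
with $\max\emptyset=0$, and we put $E(t)=[e(t)]+[B(t)]$. Integrals from $t_0$ to $t$ are understood to vanish when $t<t_0$.

\emph{Step 1: The stress.} Let $\omega=M^{-1}\sum_y(u_y-U_y)\,dx\otimes\delta_y$. Then $\kappa_M-\bar\kappa_M=-\partial_x\omega$, so (P3) gives
\[
|F|\le|\partial_xK_a*\omega|+C\eps\log M .
\]
Let $Q(z)$ be $a^{-2}$ times the $|\omega|$-measure of the disc of radius $a$ about $z$. If the tube of $j$ meets this disc, then $e_j\le e^\sharp(z)$. By (P1), there are at most $C(Ma(a+e^\sharp(z))+\log M)$ such tubes. Lemma~\ref{slip} therefore yields
\begin{equation}\label{Q}
Q\le C\big(B+e^\sharp+\eps\log M\big).
\end{equation}

Let $\zeta_r$ be a standard mollifier at scale $r$. Since $|\nabla^kK(w)|\le C|w|^{-1-k}$ for $k\le2$, we have for $|w-w'|\le r$
\[
\big|\partial_xK_a(w')-\partial_xK*\zeta_r(w)\big|\le\frac{Cr}{(r+|w|)^3}+\frac{C\,\mathbf 1_{\{|w|\le Cr\}}}{(a+|w'|)^2}.
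\]
Integrate this against $|\omega|$. For $|z'-z|\le r$ we obtain
\[
|\partial_xK_a*\omega(z')|\le|\partial_xK*\zeta_r*\omega(z)|+C\Big(\frac r{(r+|\cdot|)^3}*Q\Big)(z)+C\log(r/a)\,Q^\sharp(z).
\]
Convolution with $\partial_xK$ has the multiplier $4\pi k_1^2k_2^2/|k|^4$, so it is bounded on $L^p$ by Calder\'on--Zygmund theory. Also $\|\zeta_r*\omega\|_p\le C\|Q\|_p$, the kernel in the second term has bounded integral, and $r/a=\Lambda^3$. With \eqref{Q} this gives
\begin{equation}\label{F}
[F(t)]\le(C_p+C\log\Lambda)\big(E(t)+\eps\log M\big).
\end{equation}
The coefficient of $\log\Lambda$ does not depend on $p$, and this is essential below.

\emph{Step 2: Irregular events.} We have $\tau_M-\tau=F+K^a*\kappa_M$, and $f$ is bounded and Lipschitz. At most $CMa$ dislocations lie within vertical distance $2a$ of a given plane. Each of them contributes at most $C\int_\T\min\{1,(M|x|)^{-1}\}\,dx\le CM^{-1}\log M$ to $D_y$. Hence
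\begin{equation}\label{D}
D_y(t)\le C\int_\T|F(t,x,y)|\,dx+Ca\log M .
\end{equation}
Next, cut the strip $|y'-y|\le a$ into boxes of width about $r$. By (P1) and $Mar=\Lambda\gg\log M$, each box contains at most $CMar$ of the points $\bar z_j$. Therefore
\[
\frac1{Ma}\sum_{|y_j-y|\le a}e_j(t)\le C\int_\T e^\sharp(t,x,y)\,dx .
\]
Insert these bounds in (P4) for times after $t_0$, and use $\Err(t_0)\le\eps$ for earlier times. We find
\begin{equation}\label{B}
B(t,z)\le C\eps\log^2M+C\int_{t_0}^t\!\int_\T(e^\sharp+F^\sharp)(s,x',y)\,dx'\,ds .
\end{equation}

\emph{Step 3: Trajectories.} Apply Lemma~\ref{barrier} with $\lambda=a$. By (P1), $\#J_i\le C\Lambda\log M$, so $\eta+H\le CM^{-1/2}\log M\le\eps$. For $j\sim i$, formula \eqref{gj} and the Lipschitz continuity of $\tau$ give
\[
|g_j-\dot{\bar x}_i|\le C(e^\sharp+F^\sharp)(\bar z_i)+C\eps+O_j .
\]
Every dislocation counted in $n_j$ is within $e^\sharp(\bar z_i)$ of its line. So (P1) gives
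\[
\frac{n_j}{Ma}\le C\big(e^\sharp(\bar z_i)+\eps\log M\big).
\]
By Lemma~\ref{trap},
\[
\int_0^t\max_{j\sim i}O_j\le\sum_{j\in J_i}\int_0^tO_j\le C\Lambda a\log^2M\le\eps .
\]
We start at the later of $t_0$ and $t_i$, where $e_i\le\eps$, and obtain
\begin{equation}\label{e}
e_i(t)\le C\eps\log M+C\int_{t_0}^t(e^\sharp+F^\sharp)(s,\bar z_i(s))\,ds .
\end{equation}
If $|\bar z_i(t)-z|\le r$, then $\bar z_i(s)$ is within $C_0r$ of the characteristic of sign $b_i$ through $(t,z)$. The flows are bi-Lipschitz. Minkowski's inequality, \eqref{norms}, \eqref{B} and \eqref{e} thus imply
\begin{equation}\label{E}
E(t)\le C\eps\log^2M+C\int_{t_0}^t\big(E(s)+[F(s)]\big)\,ds .
\end{equation}

\emph{Step 4: Gronwall's inequality.} By \eqref{F} and \eqref{E},
\[
E(t)\le C_p\,\eps\log^2M+(C_p+C_1\log\Lambda)\int_{t_0}^tE(s)\,ds ,
\]
where $C_1$ does not depend on $p$ or $\delta$. Choose $T_1=1/(2C_1)$. For $t\le t_0+T_1$ with $t<t_*$ we get $E(t)+[F(t)]\le C_p\eps\Lambda^{1/2}\log^3M$. By \eqref{norms} and \eqref{D}, and since $r=\eps\Lambda$,
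\begin{equation}\label{small}
\Err(t)+\sup|F(t)|\le C_p\,\eps\Lambda^{3/4}\log^3M=o(r).
\end{equation}

It remains to exclude a jump past $r$. The function $\Err$ can jump only to a value at most $4\ell$. A nucleation changes $F$ by at most $C/(Ma)=C\eps$. The annihilations at one instant remove at most $C\log M$ pairs from each plane, each of width at most $4/M$. They change $F(z)$ by at most
\[
C\log M\sum_{y'\in Y_M}\frac1{M^2(a+|y-y'|)^2}\le C\eps\log M .
\]
Before the annihilations at time zero, $F$ is bounded by (P3). Together with \eqref{small}, these bounds show that $t_*>\min\{t_0+T_1,T\}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\Err(0)\le3\ell$. Apply Proposition~\ref{step} $\lceil T/T_1\rceil$ times, doubling $\delta$ each time. The first exponent can be arbitrarily small, and hence so can the last. In the last application we obtain $t_*>T$ and $\Err(T)\le r$ w.h.p. This proves (i).

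Summing (P4) over $O(1/a)$ strips gives $\sum_ym_y(T)\le CMr$. At the given time $t$, a given plane has two lines within distance $2C_0r$ with probability at most $Cr$. So w.h.p., on all but $CMr\log M$ planes, $m_y(t)=0$ and the tubes are disjoint. On such a plane Lemma~\ref{slip} gives $u_y=U_y$ outside the tubes. Each tube then contains a step of both functions or of neither, which proves (ii).

Each plane carries at most $C\log M$ candidates. By (i), (ii) and Lemma~\ref{slip}, replacing the discrete system by the $U_y$ changes the integrals in (iii) by at most $C(\varphi)\,r\log^2M$. After this replacement they are averages of $M$ independent variables of bounded variance. Their means are Riemann sums in $y$ of $C^{1/2}$ functions; for $\gamma$ this follows from \eqref{Orowan}. Chebyshev's inequality gives (iii).
\end{proof}

\section{The limit model}\label{sec:limit}

\subsection{Existence and uniqueness}

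\begin{proof}[Proof of Theorem~\ref{exist}]
Uniqueness follows from Theorem~\ref{main}(iii), since two such solutions have the same densities. For homogeneous data the densities are constant in space, and $K$ has mean zero, so $\tau=\sigma$ is a solution.

For existence, let $\mathcal C$ be the set of functions with $\tau(0)=\tau_0$, $\sup_t\|\tau(t)\|_{C^{3/2}}\le R$ and $|\partial_t\tau|\le R$. It is convex and compact in $C([0,T]\times\T^2)$. If $T$ is small in terms of $R$, its elements satisfy $\tau\ge\frac12\min\tau_0$ and $\|\tau(t)\|_{C^{1/2}}\le\|\tau_0\|_{C^{1/2}}+1$.

Let $\tau\in\mathcal C$, and let $\alpha(t,z)\le\beta(t,z)$ be the ends of the base of the past cone. The functions $\alpha-x$, $\beta-x$ and $w=\beta-\alpha$ have $C^{3/2}(\T^2)$ norm at most $C_Rt$. The map $(t,x,y)\mapsto(\alpha,\beta,y)$ is bi-Lipschitz. In the coordinates $(\alpha,\beta)$, the nucleation intensity is
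\[
\phi=\frac{f(\tau)}{2\tau\,\partial_x\alpha\,\partial_x\beta},
\]
and its $C^{1/2}$ norm in $(\alpha,\beta,y)$ is at most $C_R$. By the Mecke formula,
\begin{equation}\label{mecke}
\rho^+(t,z)=\partial_x\alpha\,\Big(\rho_0^+(\alpha,y)\,p_0+w\int_0^1\phi(\alpha,\alpha+w\xi,y)\,p_\xi\,d\xi\Big).
\end{equation}
Here $p_\xi(t,z)$ is the probability that a positive step, inserted at the point with coordinates $(\alpha,\alpha+w\xi)$, survives until time $t$. There is a symmetric formula for $\rho^-$.

Survival depends only on the Poisson data in the past cone. Rescale both coordinates by the affine map from $[\alpha,\beta]$ onto $[0,1]$. The cone becomes a fixed triangle, and survival becomes a fixed event. The data become Poisson processes with intensities $w\rho_0^\pm$ on the base and $w^2\phi$ inside. These intensities are bounded by $C_Rt$. At two points $z,z'$ they differ by at most $C_Rt|z-z'|^{1/2}$. The total variation distance between the laws of two Poisson processes is at most the $L^1$ distance of their intensities. Hence $\|p_\xi-1\|_{C^{1/2}}\le C_Rt$, and for small $T$
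\[
\|\rho^\pm(t)\|_{C^{1/2}}\le\|\rho_0^\pm\|_{C^{1/2}}+1 .
\]

Put $\tau'=\sigma+K*(\rho^+-\rho^-)$. By \eqref{Orowan}, $\partial_t\tau'=\partial_t\sigma-\partial_xK*(\tau(\rho^++\rho^-))$. Schauder estimates therefore bound $\|\tau'(t)\|_{C^{3/2}}$ and $|\partial_t\tau'|$ by a constant independent of $R$. Choosing first $R$ and then $T$, we obtain $\tau'\in\mathcal C$.

In $\mathcal C$, uniform convergence implies uniform convergence of the spatial gradients. So \eqref{mecke} and the total variation bound show that $\tau\mapsto\tau'$ is continuous. Schauder's fixed point theorem gives a regular solution.
\end{proof}

\subsection{The creep law}\label{sec:creep}
Rescale space by $\rho_*$ and set $s=\sigma\rho_*t$. The growth process on the line then has speed $1$, nucleation rate $2$, and initial densities $\theta=\rho_0/\rho_*$.

For space-time points $P,P'$, let $\LL(P,P')$ be the largest number of nucleation points on a $1$-Lipschitz path from $P$ to $P'$. Write $\LL(x)=\LL((0,x),(s,0))$. By \eqref{HL},
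\[
\Gamma=\E\max_{|x|\le s}\big(u_0(x)+\LL(x)\big).
\]
We use three known facts.
\begin{enumerate}
\item[(L1)] Suppose that $P,P'$ are separated by $s'$ in time and $x'$ in space, and that $d=\sqrt{s'^2-x'^2}$ is large. Then $\Prob(|\LL(P,P')-2d|\ge kd^{1/3})\le Ce^{-ck}$ for all $k\ge0$. See \cite[Theorem~1.7]{DV}, and \cite{BDJ,BSS} for earlier bounds.
\item[(L2)] As $s\to\infty$, the process $s^{-1/3}(\LL(s^{2/3}x)-2s)$ converges in law to $\mathcal A(x)-x^2$, uniformly on compact sets. See \cite{PS02} and \cite[Theorem~1.7 and Remark~1.10]{DV}.
\item[(L3)] For $\theta=1$, the law of the steps does not change in time \cite{PS04}. By \eqref{Orowan}, $\Gamma=2s$ in this case.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{andrade}]
Here constants may depend on $\theta$. We first show that, for $0\le R\le s^{1/3}$ and $k\ge0$,
\begin{equation}\label{tail}
\Prob\Big(\max_{Rs^{2/3}\le|x|\le s}(u_0+\LL)\ge2s+(C-cR^2+k)s^{1/3}\Big)\le Ce^{-ck}.
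\end{equation}
We use a standard superadditivity argument, as in~\cite{BSS}.

For integers $j$ such that $x_j=js^{2/3}$ satisfies $|x_j|\le3s/4$, put $I_j=[x_j-s^{2/3},x_j+s^{2/3}]$ and $P_j=(-s,2x_j)$. Extend the nucleation process to negative times. If $x^*$ is the leftmost maximiser of $\LL$ on $I_j$, then
\[
\LL(P_j,(s,0))\ge\LL(P_j,(0,x^*))+\max_{I_j}\LL .
\]
Condition on the points at positive times. By (L1), the first term on the right is at least $2(s^2-x_j^2)^{1/2}-C(|j|+1)s^{1/3}$ with conditional probability at least $1/2$. By (L1) again, the left side is concentrated around $4(s^2-x_j^2)^{1/2}$. Since $2(s^2-x_j^2)^{1/2}\le2s-j^2s^{1/3}$, we obtain
\[
\Prob\Big(\max_{I_j}\LL\ge2s+\big(C(|j|+1)-j^2+k\big)s^{1/3}\Big)\le Ce^{-ck}.
\]
For $3s/4\le\pm x\le s$ we have $\LL(x)\le\LL((-s/8,\pm7s/8),(s,0))$. By (L1), the right side is concentrated around $\sqrt2\,s$.

For the initial data, $\E\exp(s^{-1/3}u_0(x))\le\exp(2\theta|x|s^{-2/3})$ when $s\ge1$. Doob's inequality gives, for $n\ge1$,
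\[
\Prob\Big(\max_{|x|\le ns^{2/3}}u_0\ge(2\theta n+k)s^{1/3}\Big)\le2e^{-k}.
\]
On $I_j$, use these bounds with $k+j^2/4$ in place of $k$, and sum over the intervals that meet $\{|x|\ge Rs^{2/3}\}$. For $|x|\ge3s/4$, take $n=s^{1/3}$. This proves \eqref{tail}.

Let $Z_s=s^{-1/3}(\max_{|x|\le s}(u_0+\LL)-2s)$. Its upper tail is bounded by \eqref{tail} with $R=0$. Its lower tail is bounded by (L1), because the maximum is at least $\LL(0)$. So $Z_s$ is uniformly integrable.

By Donsker's theorem, $s^{-1/3}u_0(s^{2/3}\,\cdot)$ converges to $\sqrt{2\theta}\,W$, and $u_0$ is independent of $\LL$. By \eqref{tail}, the probability that the maximum is attained outside $[-Rs^{2/3},Rs^{2/3}]$ is small for large $R$, uniformly in large $s$. With (L2), it follows that $Z_s$ converges in law to $\max\{\mathcal A(x)-x^2+\sqrt{2\theta}\,W(x)\}$. Hence $\E Z_s\to A(\theta)$. By (L3), $A(1)=0$.

Finally, let $g(x)=\mathcal A(x)-x^2$ and $\psi(v)=\E\max(g+vW)$. The function $\psi$ is finite, even and convex. Let $x^*$ be a maximiser of $g$. For $v>0$,
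\[
\max(g+vW)+\max(g-vW)\ge2g(x^*).
\]
The inequality is strict when $W(x^*+1)-W(x^*)$ is large enough, which has positive probability. So $\psi(v)>\psi(0)$ for all $v>0$. By convexity, $\psi$ is strictly increasing on $[0,\infty)$, and so is $A(\theta)=\psi(\sqrt{2\theta})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{noclosure}]
By \eqref{mecke}, $\varrho$ is continuous in $t$. In that formula $w=2\sigma t$ and $p_0=1-w\rho_0+o(t)$. Hence, for every $\rho_0\ge0$,
\[
\varrho(t;\rho_0)=\rho_0+\big(f(\sigma)-2\sigma\rho_0^2\big)t+o(t)\qquad\text{as }t\downarrow0 .
\]
Suppose that, for some $\rho_0\ne\rho_*$, equality held in the corollary for all $t,t'>0$. Then $\varrho(\cdot\,;\rho_0)$ would solve $\dot\varrho=f(\sigma)-2\sigma\varrho^2$, and would converge exponentially fast to $\rho_*$. By \eqref{Orowan},
\[
\Gamma(t)=2\sigma\int_0^t\varrho=2\sigma\rho_*t+O(1).
\]
This contradicts Theorem~\ref{andrade}, because $A(\rho_0/\rho_*)\ne0$.
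\end{proof}

\end{document}
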